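\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{wu}{Wu's theorem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\title{A short proof of the potential estimate\\ for gradient steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Munteanu--Sesum used volume estimates to prove that the minimum of the
potential of a normalized gradient steady Ricci soliton on a sphere of radius
$r$ is $-r+O(\sqrt r)$. We give a half-page proof that applies the second
derivative test at a single point. It gives the smaller error $n\log(1+r/n)$
for every $r>0$, and thus the logarithmic order that Wei and Wu asked for.
A variant gives the optimal coefficient $(n-1)/4$ of $\log r$.
\end{abstract}

\section{Introduction}

Let $(M^n,g,f)$ be a complete connected gradient steady Ricci soliton, so that
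$\Ric+\nabla^2f=0$. Write $R$ for the scalar curvature and
$\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. We start from the same
two standard facts as the earlier proofs: $R+|\nabla f|^2$ is a constant
$\Lambda$ (Hamilton \cite{Ha}), and $R\ge0$ (B.-L.~Chen \cite{Ch}). Since
$\Delta f=-R$, they give $\Lambda\geq 0$ and
\begin{equation}\label{basic}
|\nabla f|\le\sqrt\Lambda,\qquad \Delta_f f=-\Lambda .
\end{equation}
If $M$ is compact, evaluating \eqref{basic} at a minimum of $f$ shows that
$\Lambda=0$ and $f$ is constant. So we assume that $M$ is noncompact. Then every
sphere $\partial B_r(x)=\{y:d(x,y)=r\}$ is compact and nonempty.

\begin{wu}[{\cite[Theorem 1.1]{Wu}}]
For each $x\in M$ there is $r_0>0$ such that for all $r\ge r_0$,
\begin{equation}\label{wu}
-\sqrt\Lambda\,r\;\le\;\min_{\partial B_r(x)}f-f(x)\;\le\;
-\sqrt\Lambda\,r+\sqrt{2n\sqrt\Lambda}\,(\sqrt r+1).
\end{equation}
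In particular, if $f$ is bounded, then $f$ is constant and $g$ is Ricci-flat.
\end{wu}

The lower bound is immediate from \eqref{basic}. The content of the theorem is
the upper bound.

\paragraph{Previous proofs and results.}
The proofs that I know all go through volume estimates.
\begin{itemize}
\item Wu \cite{Wu} refines the weighted mean curvature comparison of Wei and
Wylie \cite{WWy}. He deduces a weighted volume comparison with a model space
whose dimension depends on the radius. He combines this with an integrated form
of $\Delta_ff=-\Lambda$ on annuli of width $\sqrt r$, expands the result for
large $r$, and passes from the annulus back to the sphere.
\item Munteanu and Sesum \cite[Corollary 5.2]{MS} independently obtained an error
$c\sqrt r$, with an unspecified constant. They derive it as an application of
their volume growth theorem
$c^{-1}r\le\operatorname{Vol}B_r(x)\le ce^{a\sqrt r}$.
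\item Wei and Wu \cite{WWu} streamlined and sharpened the volume comparison
argument. They asked whether $\sqrt r$ can be replaced by $\log r$, and proved
this under an extra hypothesis comparing $f$ in different directions. Chan, Ma
and Zhang \cite[Theorem 3.2]{CMZ} proved a pointwise logarithmic estimate when
$n\geq4$, $f$ is proper and $R$ decays at least linearly.
\end{itemize}
The weaker statement $\inf R=0$ has also been proved by maximum principles
\cite{FG} and by second variation \cite{CL}.

\paragraph{What is new.}
The main contribution is the proof, in Section~\ref{proof}, of the following
stronger form of Wu's theorem.

\begin{theorem}\label{main}
For every $x\in M$ and every $r>0$,
\[
-\sqrt\Lambda\,r\;\le\;\min_{\partial B_r(x)}f-f(x)\;\le\;
-\sqrt\Lambda\,r+n\log\Bigl(1+\frac{\sqrt\Lambda\,r}{n}\Bigr).
\]
\end{theorem}

Since $\log(1+s)\le\sqrt s$ for $s\geq0$, the last term is at most
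$\sqrt{n\sqrt\Lambda}\,\sqrt r$. Hence \eqref{wu} holds for all $r>0$. It even
holds with $n$ in place of $2n$, which \cite[Theorem 1.4]{Wu} gives for
rectifiable solitons. If $f$ is bounded below, letting $r\to\infty$ forces
$\Lambda=0$, so $f$ is constant and $\Ric=0$. Thus Theorem~\ref{main} contains
Wu's theorem in full.

Beyond \eqref{basic}, the proof needs only the first and second variation
formulas for the energy of a curve. It uses no volume estimate, no integration
over $M$, no cut-off function and no asymptotic expansion. It quotes no
comparison theorem, and the cut locus needs no separate treatment.

Section~\ref{sharp} is a supplement and is not needed for Wu's theorem. It shows
that the same method finds the best coefficient of $\log r$. To my knowledge,
neither logarithmic estimate was known without additional hypotheses.

\section{Proof of Theorem \ref{main}}\label{proof}

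Only the upper bound needs proof. If $\Lambda=0$, then $f$ is constant and we
are done. Otherwise replace $g$ by $\Lambda g$, so that $\Lambda=1$. Let
$\rho=d(x,\cdot)$, fix a real number $N>n$, and put
\[
\psi(s)=\int_0^s\frac{t\,dt}{N+t}=s-N\log\Bigl(1+\frac sN\Bigr).
\]
Let $y$ minimize $f+\psi(\rho)$ on the compact ball $\{\rho\le r\}$, and let
$\ell=\rho(y)$. It suffices to show that $\ell=r$. Indeed, then
$\min_{\partial B_r(x)}f\le f(y)\le f(x)-\psi(r)$, and we let $N\downarrow n$.

Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$ (constant if
$y=x$), and let $h=f\circ\gamma$. Then $|h'|\le\ell$ and
$h''=-\Ric(\gamma',\gamma')$. For small $v\in T_yM$, extended to a parallel field
along $\gamma$, let $E(\exp_yv)$ be the energy $\frac12\int_0^1|c'|^2dt$ of the
curve $c(t)=\exp_{\gamma(t)}(tv)$, which joins $x$ to $\exp_yv$. Then $E$ is
smooth near $y$, and $E\ge\rho^2/2$ with equality at $y$. The first and second
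variation formulas give, at $y$,
\[
\nabla E=\gamma'(1),\qquad
\nabla^2E(v,v)=\int_0^1\bigl(|v|^2-t^2\langle\Rm(v,\gamma')\gamma',v\rangle\bigr)\,dt .
\]
Taking the trace and integrating by parts,
\begin{equation}\label{lap}
\Delta_fE(y)=n+\int_0^1t^2h''\,dt-h'(1)=n-\int_0^12t\,h'\,dt\;\le\;n+\ell .
\end{equation}

Now suppose that $\ell<r$. Since $1/(N+t)$ is decreasing, on a neighbourhood of
$y$ we have
\[
f(y)-f\;\le\;\psi(\rho)-\psi(\ell)=\int_\ell^\rho\frac{t\,dt}{N+t}
\;\le\;\frac{\rho^2-\ell^2}{2(N+\ell)}\;\le\;\frac{E-E(y)}{N+\ell},
\]
whether $\rho\ge\ell$ or $\rho\le\ell$. So the smooth function $f+E/(N+\ell)$
has a local minimum at $y$. By \eqref{basic} and \eqref{lap},
\[
0\;\le\;\Delta_f\Bigl(f+\frac{E}{N+\ell}\Bigr)(y)\;\le\;-1+\frac{n+\ell}{N+\ell}\;<\;0 .
\]
This contradiction shows that $\ell=r$. \qed

\paragraph{Sources of the ideas.}
Comparison with a radial barrier is classical. Replacing the distance by a smooth
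upper support function is Calabi's device \cite{Ca}. Inequality \eqref{lap} is
the Wei--Wylie comparison $\Delta_f\rho\le(n-1)/\rho+1$ of \cite{WWy}, written
for $\rho^2/2$. We proved it by inserting the soliton equation into the second
variation, as Cao and Zhou \cite{CZ} do for shrinking solitons. The new
observation is that this unrefined inequality suffices, provided it is combined
with $\Delta_ff=-1$ at one point rather than after integration.

\section{Supplement: the optimal coefficient}\label{sharp}

We now use length in place of energy, and variation fields that grow like
$\sqrt t$, as in Perelman's estimates for the reduced distance \cite[\S7]{Pe}.

\begin{theorem}\label{opt}
Let $n\ge2$ and $\Lambda=1$. For every $x\in M$ and every $r\ge1$,
\[
\min_{\partial B_r(x)}f-f(x)\;\le\;-r+\frac{n-1}{4}\log r+n+2 .
\]
For $n\ge3$ the coefficient $(n-1)/4$ cannot be lowered, whatever additive
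constant is allowed.
\end{theorem}

\begin{proof}
Normalize $f(x)=0$. Let $\rho=d(x,\cdot)$ and $K=n+\frac{n-1}4\log r$. The set
$\{\rho\le r,\ f+\rho\le K\}$ is compact and contains $x$. Let $p$ be a point of
this set farthest from $x$, and let $s=\rho(p)$. Define
\[
\chi(t)=\tau-2\tanh(\tau/2),\qquad \tau=\max\{t-s,0\}.
\]
This function is $C^2$. With $T=\tanh(\tau/2)\in[0,1)$ we have $\chi'=T^2$ and
$\chi''=T(1-T^2)$, so
\begin{equation}\label{chi}
\chi'\ge0,\qquad \chi'+\chi''<1,\qquad \chi(t)\ge t-s-2 .
\end{equation}
Let $y$ minimize $f+\chi(\rho)$ on $\{\rho\le r\}$, and let $\ell=\rho(y)$. Again
it suffices to show that $\ell=r$, because then
\[
f(y)+r-s-2\le f(y)+\chi(r)\le f(p)\le K-s ,
\]
which is the asserted bound. Suppose that $\ell<r$.

If $\ell\le s$, then $\chi(\rho)=O(d(y,\cdot)^3)$ near $y$. Hence $\nabla f(y)=0$
and $\nabla^2f(y)\ge0$, contradicting $\Delta_ff=-1$.

If $\ell>s$, then $f(y)+\ell>K\ge2$ by the choice of $p$. Since $f(y)\le\ell$,
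this also gives $\ell>1$. Let $\gamma:[0,\ell]\to M$ be a unit-speed minimizing
geodesic from $x$ to $y$. Put $h=f\circ\gamma$ and
$\eta(t)=\min\{t,\sqrt t\}/\sqrt\ell$. For small $v\in T_yM$, extended to a
parallel field, let $L(\exp_yv)$ be the length of the piecewise smooth curve
$t\mapsto\exp_{\gamma(t)}(\eta(t)v)$. Then $L$ is smooth near $y$, and $L\ge\rho$
with equality at $y$. The variation formulas for length give
$\nabla L(y)=\gamma'(\ell)$ and
\[
\Delta_fL(y)=\int_0^\ell\bigl((n-1)\eta'^2+\eta^2h''\bigr)\,dt-h'(\ell)
=\int_0^\ell\bigl((n-1)\eta'^2-(\eta^2)'h'\bigr)\,dt .
\]
Substituting $\eta$ and using $|h'|\le1$, we get
\[
\ell\,\Delta_fL(y)=(n-1)\Bigl(1+\frac{\log\ell}{4}\Bigr)+\int_0^1(1-2t)h'\,dt-f(y)
\;\le\;K-f(y)\;<\;\ell .
\]
Since $\chi$ is nondecreasing, $f+\chi(L)$ has a local minimum at $y$. By
\eqref{chi},
\[
0\le\Delta_f\bigl(f+\chi(L)\bigr)(y)=-1+\chi''(\ell)+\chi'(\ell)\,\Delta_fL(y)
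\le-1+\chi''(\ell)+\chi'(\ell)<0 .
\]
This contradiction proves the estimate.

For optimality, take the Bryant soliton of dimension $n\ge3$, with $\Lambda=1$
and with $x$ its tip. Its potential is a decreasing function of $\rho$, so
$f'=-\sqrt{1-R}$. It is known that $|f|R\to(n-1)/2$ at infinity; see
\cite[\S2]{Br1} for $n=3$ and \cite[Proposition 2.1]{Br2} for $n\ge4$. By
Theorem~\ref{main}, $f/\rho\to-1$. Hence
$f'=-1+\bigl(\frac{n-1}4+o(1)\bigr)/\rho$, and integration gives
\[
\min_{\partial B_r(x)}f-f(x)=-r+\Bigl(\frac{n-1}4+o(1)\Bigr)\log r. \qedhere
\]
\end{proof}

\end{document}
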